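# Skew divided differences are positive whenever they are well defined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved Kirillov's conjecture that the skew divided difference $x_{w/v}$ in the Fomin–Kirillov algebra is a nonnegative combination of monomials in the generators $x_{ij}$ with $i<j$. We deduce this directly from the definition, by looking at the first letter of a reduced word. The proof needs no Hopf algebra, no auxiliary operators and no closed formula. The relations of the algebra serve only to make $x_{w/v}$ well defined. The theorem therefore holds in a larger ring, in which the formula established by the earlier proofs can fail.

## 1. Introduction

### The theorem

Let $s_i=(i,i+1)$ be the simple transpositions of $S_n$, let $\ell$ be the length function, and let $w_0$ be the longest permutation. Recall that $\ell(s_iv)=\ell(v)+1$ if $v^{-1}(i)<v^{-1}(i+1)$, and $\ell(s_iv)=\ell(v)-1$ otherwise.

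The *Fomin–Kirillov algebra* $\mathcal E_n$ [FK] is the ring generated by elements $x_{ij}=-x_{ji}$, for $1\le i\ne j\le n$, subject to the following relations for distinct indices:

$$x_{ij}^2=0, \tag{R1}$$

$$x_{ij}x_{kl}=x_{kl}x_{ij}, \tag{R2}$$

$$x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0. \tag{R3}$$

Let $\mathcal E_n^+$ be the set of nonnegative integer combinations of monomials in the $x_{ij}$ with $i<j$. It contains $0$ and $1$ and is closed under sums and products.

We compute in the skew group ring $\mathcal E_n\rtimes S_n$, where $g\,x_{ij}\,g^{-1}=x_{g(i)g(j)}$. For $s=s_i$, write $x_s=x_{i,i+1}$.

Let $v,w\in S_n$, and let $(r_1,\dots,r_m)$ be a reduced word for $w$. Following Macdonald [M] and Kirillov [K], define $x_{w/v}\in\mathcal E_n$ by

$$
v\,x_{w/v}=\sum_J z_1z_2\cdots z_m,\qquad
z_k=\begin{cases}r_k,&k\in J,\\ x_{r_k},&k\notin J,\end{cases}
\tag{1}
$$

where $J$ runs over the subsets of $\{1,\dots,m\}$ for which $(r_k)_{k\in J}$ is a reduced word for $v$. As the notation presupposes, the sum does not depend on the reduced word chosen for $w$. This is stated in [K], and for completeness we verify it in Section 3.

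**Theorem 1** (Liu [L1, Theorem 3.5]; conjectured in [K, Conjecture 2]). *For all $v,w\in S_n$, we have $x_{w/v}\in\mathcal E_n^+$.*

The ring $\mathcal E_n\rtimes S_n$ acts on polynomials in $t_1,\dots,t_n$. Permutations permute the variables, and $x_{ij}$ acts as the divided difference $\partial_{ij}=(t_i-t_j)^{-1}\bigl(1-(i,j)\bigr)$. Under this action, (1) becomes Macdonald's definition of the operators $\partial_{w/v}$ in the Leibniz rule

$$\partial_w(PQ)=\sum_v v(\partial_{w/v}P)\,\partial_vQ.$$

So Theorem 1 implies that $\partial_{w/v}$ is a polynomial with nonnegative integer coefficients in the $\partial_{ij}$ with $i<j$, which is [L1, Theorem 2.4].

### Earlier proofs

I know of two earlier methods, both due to Liu.

**The Hopf-algebraic proof** [L1] uses the braided coproduct and antipode of $\mathcal E_n$, a bilinear pairing, two families of twisted derivations, and chains in Bruhat order. It also uses a factorization of $x_{w_0/1}$ along a reflection ordering. It yields a closed positive formula and then a recurrence. Bärligea [B] extended this method to the Nichols algebras of finite Coxeter groups.

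**The twisted-operator proof** [L2, §§3.1–3.2] is much shorter, and is the simplest earlier proof I know. It is written for operators, but it carries over to $\mathcal E_n$. It has four steps.

1. Define new, inhomogeneous operators $\widetilde\partial_{w/v}$ by expanding products of $T_i=s_i+\partial_{i,i+1}$ along arbitrary words.
2. Show that they are invariant under all Coxeter relations, including $s_i^2=1$.
3. Put a letter in front of a word to obtain a recurrence, and prove a closed formula for $\widetilde\partial_{w/v}$ by descending induction on $v$.
4. Recover $\partial_{w/v}$ as the top-degree part of $\widetilde\partial_{w/v}$.

### What is new

Our proof shares the idea of step 3, which is to solve a first-letter expansion backwards and descend from $w_0$. A similar descent appears in Knutson's recurrence for Schubert structure constants [Kn].

In [L2], a letter $s$ is put in front of a word for *every* $w$. For half of all $w$ the result is not reduced, so that argument needs an invariance theorem for non-reduced words. We instead treat $u$ and $su$ together, and read two coefficients from a single *reduced* word. One coefficient gives positivity for $u$, and the other transfers it to $su$.

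This has two effects.

* **The proof is simpler.** The auxiliary operators, their invariance theorem, the closed formula and the passage to top degree all disappear. The only input is that the elements named in the theorem are well defined.
* **The result is more general.** Positivity holds in every ring in which definition (1) makes sense (Theorem 3). For $S_n$ we identify the universal such ring. Relation (R1) fails there, and already for $n=3$ so does the closed formula that both earlier methods establish.

## 2. Proof of Theorem 1

We use descending induction on $\ell(v)$, for all $w$ at once. By (1), $x_{w/w_0}$ is $1$ if $w=w_0$ and $0$ otherwise.

Let $v\ne w_0$. Choose $i$ with $v^{-1}(i)<v^{-1}(i+1)$, and put

$$s=s_i,\qquad y=x_{v^{-1}(i),\,v^{-1}(i+1)}\in\mathcal E_n^+.$$

Then $\ell(sv)>\ell(v)$, and we have $x_s\,v=v\,y$ and $x_s\,sv=-sv\,y$.

Every $w$ lies in a pair $\{u,su\}$ with $\ell(su)>\ell(u)$. Apply (1) to a reduced word for $su$ consisting of $s$ followed by a reduced word for $u$, and split the sum according to whether $1\in J$. A word beginning with $s$ is a reduced word for $sv$ exactly when the rest of it is a reduced word for $v$. No reduced word for $v$ begins with $s$. Hence

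$$
sv\,x_{su/sv}=s\cdot v\,x_{u/v}+x_s\cdot sv\,x_{u/sv},
\qquad
v\,x_{su/v}=x_s\cdot v\,x_{u/v}.
$$

Moving the permutations to the left and cancelling them gives

$$
\boxed{\;x_{u/v}=x_{su/sv}+y\,x_{u/sv},\qquad x_{su/v}=y\,x_{u/v}.\;}
\tag{2}
$$

The first identity and the induction hypothesis give $x_{u/v}\in\mathcal E_n^+$. The second then gives $x_{su/v}\in\mathcal E_n^+$. ∎

## 3. The definition does not depend on the word

This section is the routine verification of a known fact. It uses the Matsumoto–Tits theorem [BB, Theorem 3.3.1]: any two reduced words for a permutation are connected by the moves

$$
(s_i,s_j)\leftrightarrow(s_j,s_i)\quad(|i-j|>1),\qquad
(s_i,s_{i+1},s_i)\leftrightarrow(s_{i+1},s_i,s_{i+1}).
$$

**Lemma 2.** *The right side of (1) is the same for all reduced words for $w$.*

*Proof.* For a word $\mathbf r$, denote the right side of (1) by $\Phi(\mathbf r,v)$. Splitting $J$ between two consecutive subwords gives

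$$\Phi(\mathbf r'\mathbf r'',v)=\sum \Phi(\mathbf r',v')\,\Phi(\mathbf r'',v''),$$

summed over the factorizations $v=v'v''$ with $\ell(v)=\ell(v')+\ell(v'')$. It therefore suffices to compare the two sides of a single move, for every $v$.

For the first move, the elements $s_i,x_{s_i}$ commute with $s_j,x_{s_j}$, by (R2) and the definition of the action.

For the second move, put

$$s=s_i,\quad t=s_{i+1},\quad a=x_{i,i+1},\quad b=x_{i+1,i+2},\quad c=x_{i,i+2}.$$

Conjugation by $s$ sends $(a,b,c)$ to $(-a,c,b)$, and conjugation by $t$ sends it to $(c,-b,a)$. Both sums are empty unless $v\in\langle s,t\rangle$. Their remaining values are as follows.

| $v$ | $\Phi((s,t,s),v)$ | $\Phi((t,s,t),v)$ |
|---|---|---|
| $1$ | $aba$ | $bab$ |
| $s$ | $sba+abs=s(ba-ac)$ | $bsb=s\,cb$ |
| $t$ | $ata=t\,ca$ | $tab+bat=t(ab-bc)$ |
| $st$ | $st\,a$ | $bst=st\,a$ |
| $ts$ | $ats=ts\,b$ | $ts\,b$ |
| $sts$ | $sts$ | $tst$ |

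The two columns agree if and only if

$$ba=ac+cb,\qquad ab=bc+ca,\qquad aba=bab. \tag{3}$$

The first two identities are (R3) for the triples $(i+2,i+1,i)$ and $(i,i+1,i+2)$. The third follows from the first and (R1):

$$aba=a(ac+cb)=acb=(ac+cb)b=bab.\qquad ∎$$

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### Liu's recurrence and closed formula

In $\mathcal E_n$ we have $y^2=0$. Substituting the first identity of (2) into the second therefore gives $x_{su/v}=y\,x_{su/sv}$. So whenever $\ell(sv)>\ell(v)$,

$$
x_{w/v}=y\,x_{w/sv}+
\begin{cases}x_{sw/sv},&\ell(sw)>\ell(w),\\ 0,&\ell(sw)<\ell(w).\end{cases}
\tag{4}
$$

This is [L1, Corollary 3.8].

Now let $(r_1,\dots,r_m)$ be a reduced word for $vw_0$. Put $v_k=r_k\cdots r_1v$. The length increases at each step from $v_0=v$ to $v_m=w_0$, so each $y_k=v_{k-1}^{-1}x_{r_k}v_{k-1}$ is a generator $x_{pq}$ with $p<q$.

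Apply (4) with $s=r_1,\dots,r_m$ in turn, and let $J$ record the steps at which the second summand is chosen. A term survives exactly when the letters indexed by $J$ take $w$ to $w_0$, increasing the length each time. Thus

$$
x_{w/v}=\sum_J\ \prod_{k\notin J}y_k,
\tag{5}
$$

where $J$ runs over the subsets for which $(r_k)_{k\in J}$ is a reduced word for $ww_0$, and the product is taken in increasing order of $k$. After conjugating the letters by $w_0$, this is [L1, Corollary 3.6].

### Positivity in every ring where the definition makes sense

Let $W$ be a finite Coxeter group with root system $R$, positive roots $R^+$ and simple roots $\alpha_s$. Let $A$ be a ring on which $W$ acts by automorphisms. Suppose $A$ contains elements $x_\alpha$, for $\alpha\in R$, such that

$$x_{-\alpha}=-x_\alpha,\qquad g(x_\alpha)=x_{g\alpha}\quad(g\in W).$$

Put $x_s=x_{\alpha_s}$, and read (1) in $A\rtimes W$.

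**Theorem 3.** *Suppose that, for all $v,w\in W$, the sum (1) is independent of the reduced word for $w$. Then every $x_{w/v}$ is a nonnegative integer combination of monomials in the $x_\alpha$ with $\alpha\in R^+$.*

*Proof.* If $v$ is not the longest element, there is a simple reflection $s$ with $\ell(sv)>\ell(v)$. This inequality is equivalent to $v^{-1}\alpha_s\in R^+$ [BB, §4.4]. The proof in Section 2 now applies unchanged, with $y=x_{v^{-1}\alpha_s}$. ∎

Applied to the skew divided difference operators of $W$, this recovers Bärligea's positivity theorem for those operators [B].

For $W=S_n$ the hypothesis can be made explicit. Let $\widehat{\mathcal E}_n$ be defined like $\mathcal E_n$, but with (R1) replaced by

$$x_{ij}x_{jk}x_{ij}=x_{jk}x_{ij}x_{jk}\qquad(i,j,k\text{ distinct}). \tag{R1$'$}$$

The proof of Lemma 2 shows that word independence is equivalent to (3) together with $x_{s_i}x_{s_j}=x_{s_j}x_{s_i}$ for $|i-j|>1$. The $S_n$-translates of these identities are exactly (R1′), (R2) and (R3). So $\widehat{\mathcal E}_n$ is the universal ring satisfying the hypothesis of Theorem 3, and $\mathcal E_n$ is a quotient of it.

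**Corollary 4.** *Theorem 1 holds in $\widehat{\mathcal E}_n$.*

The quotient is proper for every $n\ge2$. Indeed, the defining relations of $\widehat{\mathcal E}_n$ are homogeneous and none of the quadratic ones involves the square of a generator, so $x_{ij}^2\neq0$.

Neither earlier proof applies to $\widehat{\mathcal E}_n$ as it stands. The invariance theorem of [L2] fails there, because

$$(s+x_s)^2=1+x_s^2\ne1.$$

Formula (5) fails too. For $n=3$, $v=1$, $w=w_0$ and the word $(s_1,s_2,s_1)$, it reads

$$x_{12}x_{23}x_{12}=x_{12}x_{13}x_{23}. \tag{6}$$

This is also the case $n=3$ of [L1, Proposition 3.4], on which the Hopf-algebraic proof depends.

To see that (6) is false in $\widehat{\mathcal E}_3$, let $\sigma,\tau$ be the reflections of $\mathbb R^2$ in two lines meeting at angle $\pi/3$. They satisfy

$$\sigma^2=\tau^2=1,\qquad \sigma\tau\sigma=\tau\sigma\tau,\qquad 1+\sigma\tau+\tau\sigma=0.$$

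Hence $x_{12}\mapsto\sigma$, $x_{23}\mapsto\sigma$, $x_{31}\mapsto\tau$ defines a representation of $\widehat{\mathcal E}_3$. The two sides of (6) map to $\sigma$ and $-\sigma\tau\sigma$, which differ because $\tau\ne-\sigma$. Thus positivity, as obtained from (2), holds under strictly weaker hypotheses than the closed formula does.
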